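\documentclass[a4paper,11pt,twoside,notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Di}{\Delta_\infty}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}

\title[Anisotropic Calder\'on problem for the infinity Laplacian]{Dead cores and chord moments in the anisotropic Calder\'on problem for the infinity Laplacian}
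\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the anisotropic Calder\'on problem for the equation
\[
-\Di u+qu=0
\]
on a smooth compact Riemannian manifold with boundary of dimension $n\ge2$. When $q$ is a positive constant, we prove that the Dirichlet-to-Neumann map determines the manifold up to isometry, with no geometric assumption. When $q$ is an unknown positive function, or $q=0$, it determines both the manifold and $q$ if the manifold carries a smooth function with unit gradient. This covers all simple manifolds and some manifolds that are not lens rigid. The first proof reads the boundary distance functions of interior points from the zero sets of nonnegative solutions. The second expands the solutions with large boundary values to second order along a minimizing geodesic. This leads to one-dimensional moment problems for the coefficients, and no ray transform has to be inverted.
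\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The infinity Laplacian is the limit of the normalized $p$-Laplacians as $p\to\infty$. Its homogeneous equation describes the absolutely minimizing Lipschitz extensions of Aronsson \cite{Aro67,Jen93} and the values of tug-of-war games \cite{PSSW09}. Both notions are defined by a distance alone, so the basic coefficient of the operator is a metric.

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$ with nonempty smooth boundary. We denote its interior by $M^\circ$, its distance by $d$, and its outward unit normal by $\nu$. The infinity Laplacian of $g$ is
\[
\Di u=\nabla^2u(\nabla u,\nabla u)=\tfrac12\langle\nabla u,\nabla|\nabla u|^2\rangle .
\]
A potential $q\in C^\infty(M)$ is called \emph{admissible} if it is positive on $M$ or identically zero. In the game interpretation, $g$ sets the size of the allowed steps. The potential describes absorption.

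For $\phi\in C^\infty(\p M)$, let $u_\phi$ be the solution of
\begin{equation}\label{eq:forward}
\begin{cases}
-\Di u+qu=0&\text{in }M^\circ,\\
u=\phi&\text{on }\p M
\end{cases}
\end{equation}
given by Proposition \ref{prop:forward}. We define the Dirichlet-to-Neumann (DN) map by
\begin{equation}\label{eq:DN}
\Lambda_{g,q}\phi(x)=\limsup_{r\downarrow0}\frac{\phi(x)-u_\phi(\exp_x(-r\nu))}{r},\quad x\in\p M.
\end{equation}
This equals $\p_\nu u_\phi(x)$ whenever that derivative exists, as it always does for the Euclidean metric \cite{Hon14}. An isometry that fixes the boundary and matches the potentials leaves the DN map unchanged.

\begin{question}[Anisotropic Calder\'on problem]\label{Q}
Does $\Lambda_{g,q}$ determine $(M,g,q)$ up to such an isometry?
\end{question}

\para{Earlier literature}
For linear equations, uniqueness of a smooth scalar conductivity in dimensions $n\ge3$ is due to Sylvester and Uhlmann \cite{SU87}. Surfaces, up to conformal changes, and real-analytic manifolds were treated in \cite{LU01}. The recent preprint \cite{Ope26} resolves the smooth anisotropic problem for $n\ge3$. The inverse problem for the $p$-Laplacian with $p<\infty$ was introduced in \cite{SZ12}. Uniqueness of a smooth weight was proved in the plane in \cite{CF24} and in higher dimensions in \cite{pLap26}, and the metric of a bordered surface was recovered in \cite{CKM26}.

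For $p=\infty$, the only result known to us is that of Lin \cite{Lin26b}, which is the closest to the present work. There the metric is Euclidean, the domain is convex, and a positive potential in \eqref{eq:forward} is reconstructed from its X-ray transform by means of large affine boundary values. Large data were used earlier for the Monge--Amp\`ere equation by C\^arstea and Ghosh \cite{CG26} and for $k$-Hessian equations by Lin \cite{Lin26a}. Proposition \ref{prop:asymp} uses the technique of these three papers: correction terms are found fiber by fiber, and barriers turn them into asymptotics of the normal derivative. In all three, the principal part of the equation is known.

Question \ref{Q} is also related to boundary rigidity. Michel \cite{Mic81} conjectured that a simple manifold, that is, a nontrapping manifold with strictly convex boundary and no conjugate points, is determined by the distances between its boundary points. This holds for surfaces \cite{PU05} and under a convex foliation condition \cite{SUV21}. It remains open in general for $n\ge3$; see \cite{Yi26} for a recent account. We use none of these rigidity results.

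\para{Difficulties and ideas of the proof}
The linearization of $\Di$ at a solution with nonzero gradient has a principal part of rank one. Uniqueness theorems for linear elliptic equations therefore do not apply. There is also no divergence structure, and solutions need not be $C^2$. All our estimates come from comparison with explicit barriers. These first give the boundary distances, which do not determine a general manifold. We obtain the missing information in two ways.

If $q$ is a positive constant, a nonnegative solution can vanish on a set, called its dead core; see \cite{ALT16}. We show that the normal derivative at one boundary point detects whether a ball around that point meets the dead core. This tests whether the ball is covered by other balls centered on the boundary. Covering tests of this kind are the geometric step in the boundary control method for the wave equation \cite{BK92,KKL01}. As in that method, they give the distances from each interior point to all boundary points.

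For other potentials we perturb a function with unit gradient. The first correction solves an ordinary differential equation on each gradient line. The second records how these lines bend, and gives a weighted integral of the transverse metric. We then change the curvature of the level sets while keeping one line fixed. This produces the integrals
\[
\int_0^\ell\frac{\theta(s)}{1+\lambda\theta(s)}\,ds,\quad |\lambda|\ll1,
\]
where $\theta'>0$ is a component of the inverse metric. These integrals determine $\theta$. Higher-order linearization is due to \cite{KLU18,FO20,LLLS21}. Feizmohammadi and Oksanen \cite{FO20} used a family of Jacobi field weights on a single geodesic to recover a coefficient for a known metric. Here the weights themselves are the unknown.

\para{Mathematical formulations}
Throughout, $(M_j,g_j)$, $j=1,2$, are manifolds as above with a common boundary $\p M$, and $q_j$ are admissible potentials. We write $\Lambda_j=\Lambda_{g_j,q_j}$, and $d_j$ for the distances. We do not assume that the manifolds are diffeomorphic or that the metrics agree on $\p M$. Our first theorem answers Question \ref{Q} for constant positive potentials.

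\begin{theorem}\label{thm:constant}
Let $q_1,q_2$ be positive constants. If $\Lambda_1=\Lambda_2$, then $q_1=q_2$, and there is a smooth diffeomorphism $\Phi:M_1\to M_2$ with $\Phi|_{\p M}=\mathrm{Id}$ and $\Phi^*g_2=g_1$.
\end{theorem}

We call a smooth function $\rho$ \emph{eikonal} if $|\nabla\rho|=1$. The next theorem allows variable potentials and includes the equation $\Di u=0$. Its geometric hypothesis concerns only one of the two manifolds.

\begin{theorem}\label{thm:eikonal}
Suppose that $(M_1,g_1)$ carries an eikonal function $\rho\in C^\infty(M_1)$. If $\Lambda_1=\Lambda_2$, then there is a smooth diffeomorphism $\Phi:M_1\to M_2$ with
\[
\Phi|_{\p M}=\mathrm{Id},\quad \Phi^*g_2=g_1,\quad q_2\circ\Phi=q_1 .
\]
\end{theorem}

Theorem \ref{thm:eikonal} follows from a local result that holds on every manifold. A \emph{chord} is a unit speed geodesic $\gamma:[0,\ell]\to M$, $\ell>0$, which meets $\p M$ exactly at its endpoints and is transversal there. A \emph{calibration} of $\gamma$ is a $1$-Lipschitz function $\rho$ on $M$ which is eikonal near $\gamma$ and satisfies $\nabla\rho=\dot\gamma$ along $\gamma$.

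\begin{theorem}\label{thm:local}
Suppose that $\Lambda_1=\Lambda_2$, and let $\gamma$ be a calibrated chord of $M_1$. Then there is an isometry $\Phi_\gamma$ from a neighborhood $O$ of $\gamma$ onto an open subset of $M_2$ such that $\Phi_\gamma=\mathrm{Id}$ on $O\cap\p M$ and $q_2\circ\Phi_\gamma=q_1$.
\end{theorem}

\begin{remark}[Scope of the results]
Theorem \ref{thm:eikonal} applies to every smooth compact domain in $\R\times N$ with a metric $ds^2+G_s$, where $G_s$ is any smooth family of metrics on $N$. Conjugate points, trapped geodesics and nonconvex boundaries are allowed. For example, take $ds^2+f(s)^2d\vartheta^2$ on $[0,1]\times S^1$, where $f-1\ge0$ is a bump function supported in $(0,1)$. By Clairaut's relation, translating the bump changes neither the boundary distances nor the lens data; cf.\ \cite{Cro14}. The DN map distinguishes these metrics even when $q=0$.

If $q$ is zero or nonconstant and there is no global eikonal function, we prove only Theorem \ref{thm:local}. Question \ref{Q} is not settled in that case.
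\end{remark}

\begin{corollary}[Simple manifolds and Euclidean domains]\label{cor:simple}
The conclusion of Theorem \ref{thm:eikonal} holds whenever $(M_1,g_1)$ is simple and $\Lambda_1=\Lambda_2$. For the Euclidean metric on any bounded smooth domain, convex or not, the DN map determines an admissible potential.
\end{corollary}

\para{Organization of the paper}
Section \ref{sec:forward} contains the forward theory. In Section \ref{sec:boundary} we determine the boundary metric and the boundary distances. Section \ref{sec:core} gives the dead core test, and Section \ref{sec:asymp} gives the expansion along a chord. The results stated above are proved in Section \ref{sec:recovery}.

\section{The forward problem and comparison}\label{sec:forward}

An upper semicontinuous function $u$ is a (viscosity) subsolution in an open set $W\subset M^\circ$ if $\Di U(x)\ge q(x)u(x)$ whenever $U$ is smooth and $u-U$ has a local maximum at $x\in W$. A function $u$ is a supersolution if $-u$ is a subsolution, and a solution if it is both. Thus every upper bound below has a counterpart for $-u$.

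For a smooth monotone function $h$ and $U=h(d(z,\cdot))$, we use the convention
\[
\Di U:=(h'^2h'')(d(z,\cdot)).
\]
This agrees with the usual value where the distance is smooth. We put $R=\diam M$.

\begin{lemma}\label{lem:barrier}
Let $u$ be upper semicontinuous on $\ol W$ and a subsolution in $W$. Let $U\in C(\ol W)$ be smooth in $W$, or let $U=h(d(z,\cdot))$ with $h$ smooth and nondecreasing. In the second case assume that $z\notin W$ or that $h(s)=cs^2$. If $u\le U$ on $\p W$ and $\Di U<qu$ on $\{u>U\}$, then $u\le U$ in $W$.
\end{lemma}

\begin{proof}
Otherwise $u-U$ has a positive maximum at some $x\in W$. If $U$ is smooth near $x$, this contradicts the definition of a subsolution. In the remaining case $x\ne z$, and we use Calabi's argument \cite{Cal58}. Choose $z'\neq x$ close to $x$ on a shortest path from $z$ to $x$. The function $\tilde d=d(z,z')+d(z',\cdot)$ is eikonal near $x$, and $\tilde d\ge d(z,\cdot)$ with equality at $x$. Hence $h(\tilde d)$ touches $U$ from above at $x$, and $\Di h(\tilde d)(x)=\Di U(x)$. This test function gives the same contradiction.
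\end{proof}

For $q=0$ we use two known facts. A bounded Lipschitz function on a nonempty subset of a length space has a unique absolutely minimizing Lipschitz extension \cite[Theorem 1.4]{PSSW09}. By \cite{CDP07}, the extension $u$ of $\phi$ satisfies comparison with cones: if $W\subset M^\circ$ is open, $z\notin W$, $k\ge0$, and $\pm u\le c+k\,d(z,\cdot)$ on $\p W$, then the same inequality holds in $W$.

\begin{proposition}\label{prop:forward}
Let $\phi\in C^\infty(\p M)$. If $q>0$, then \eqref{eq:forward} has a unique solution $u_\phi\in C(M)$. If $q=0$, then the absolutely minimizing extension $u_\phi$ of $\phi$ is a solution. In both cases $|u_\phi|\le\|\phi\|_\infty$, and $u_\phi\ge0$ if $\phi\ge0$.
\end{proposition}

\begin{proof}
Let $q=0$. We argue as in the Euclidean case \cite{CEG01}. Suppose that $u_\phi-U$ has a local maximum at $x\in M^\circ$ and $\Di U(x)<0$. Write $\nabla U(x)=ke$ with $k>0$ and $|e|=1$, and let $V=k\,d(\exp_x(-re),\cdot)$ with $r$ small. Then $\nabla V(x)=\nabla U(x)$. The Hessian of $V$ at $x$ has $e$ in its kernel and is at least $k/(2r)$ on $e^\perp$. Hence $\nabla^2(V-U)(x)>0$ for small $r$. So $u_\phi-V$ has a strict local maximum at $x$, contrary to comparison with cones. The same applies to $-u_\phi$.

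Let $q>0$, and put $h(s)=ks-s^2$ with $k$ large. If $u$ is a bounded subsolution, Lemma \ref{lem:barrier} on a punctured ball gives $u\le u(z)+h(d(z,\cdot))$ near $z$, locally uniformly in $z\in M^\circ$. Thus bounded subsolutions and supersolutions are locally Lipschitz.

Next, let $u$ be a bounded subsolution and $v$ a bounded supersolution, semicontinuous on $M$, with $u\le v$ on $\p M$. Suppose that $u-v$ has a positive maximum at $\bar x$. In a closed coordinate ball around $\bar x$, let $(x,y)$ maximize
\[
u(x)-v(y)-\frac{|x-y|^2}{2\delta}-|x-\bar x|^4 .
\]
The sum of the two penalties is at most $v(x)-v(y)\le C|x-y|$. Therefore $|x-y|=O(\delta)$, the vector $p=(x-y)/\delta$ is bounded, and $p'=\p_x|x-\bar x|^4=O(\delta^{3/4})$. The theorem of sums \cite[Theorem 3.2]{CIL92} gives
\[
q(x)u(x)-q(y)v(y)\le\frac3\delta\big|g^{-1}(x)(p+p')-g^{-1}(y)p\big|^2+o(1),
\]
where $o(1)$ contains the Christoffel terms and the Hessian of the quartic penalty. The right-hand side tends to zero with $\delta$, a contradiction. Hence $u\le v$, which proves uniqueness.

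For large $k$, the function $\min_{y\in\p M}(\phi(y)+h(d(y,\cdot)))$ equals $\phi$ on $\p M$. It is a supersolution, since the proof of Lemma \ref{lem:barrier} provides at each interior point a smooth strict supersolution touching it from above. Similarly, $\max_{y}(\phi(y)-h(d(y,\cdot)))$ is a subsolution. Perron's method \cite[Section 4]{CIL92} now gives existence. The last assertions follow by comparison with constants.
\end{proof}

For $t>0$, the function $v=t^{-1}u_{t\phi}$ solves
\begin{equation}\label{eq:scaled}
\Di v=t^{-2}qv,\quad v|_{\p M}=\phi,\quad |v|\le\|\phi\|_\infty .
\end{equation}

\begin{lemma}\label{lem:modulus}
Let $h(s)=ks-\sigma s^2$, where $0<4\sigma R\le k$ and $\sigma k^2>2t^{-2}\|q\|_\infty\|\phi\|_\infty$, and let $\delta\ge0$. If $|\phi(x)-\phi(y)|\le h(d(x,y))+\delta$ for $x,y\in\p M$, then
\[
|v(x)-\phi(y)|\le h(d(x,y))+\delta\quad\text{for }x\in M,\ y\in\p M .
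\]
\end{lemma}

\begin{proof}
On $[0,R]$ one has $h'\ge k/2$ and $h'^2h''\le-\sigma k^2/2$. Apply Lemma \ref{lem:barrier} in $M^\circ$ to $\pm v$ and $U=\pm\phi(y)+\delta+h(d(y,\cdot))$.
\end{proof}

In particular, taking $k$ large shows that \eqref{eq:DN} is finite.

\section{The boundary metric and boundary distances}\label{sec:boundary}

We first recover the induced metric by a blow-up at the boundary. The model solution is the angle function in a half-plane.

\begin{lemma}\label{lem:boundary-metric}
If $\Lambda_1=\Lambda_2$, then $g_1=g_2$ on $T\p M$.
\end{lemma}

\begin{proof}
Take coordinates $x'$ on $\p M$ centered at a given point, a covector $\xi\neq0$, and a vector $e$ with $\xi\cdot e=1$. Choose $\phi_\eps\in C^\infty(\p M)$ with $|\phi_\eps|\le\eps\pi/2$ and $\phi_\eps=\eps\arctan(\xi\cdot x'/\eps)$ in a fixed neighborhood of $0$. It suffices to prove, for any $(g,q)$, that
\begin{equation}\label{eq:boundary-limit}
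\lim_{\eps\to0}\Lambda_{g,q}\phi_\eps(\eps e)=k/2,\quad k=|\xi|_{g(0)} .
\end{equation}

Let $x_n$ be the distance to $\p M$. Put $y=\xi\cdot x'/\eps$ and $r=kx_n/\eps$. Complete these by coordinates $z\in\R^{n-2}$, linear in $x'/\eps$, so that $g_\eps=(k/\eps)^2g$ tends to the Euclidean metric, smoothly on compact subsets of $\{r\ge0\}$. The point $\eps e$ becomes a fixed point $x_*=(1,z_*,0)$. The function $v_\eps=u_{\phi_\eps}/\eps$ satisfies $|v_\eps|\le\pi/2$, has boundary value $\arctan y$, and solves the equation with metric $g_\eps$ and potential $\eps^2k^{-4}q$. Consequently, a smooth $U$ with Euclidean $\Di U<0$ on a fixed compact set can be used there in Lemma \ref{lem:barrier} for all small $\eps$.

Let $\Theta=\arctan(y/(1+r))$ and $\varrho=(y^2+(1+r)^2)^{1/2}\ge1$. For $\kappa,\delta>0$ put $\psi=\kappa\log\varrho+\delta|z|^2$. In the Euclidean metric,
\[
\pm\Di(\Theta\pm\psi)=-\kappa(1+\kappa^2)\varrho^{-4}+8\delta^3|z|^2 .
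\]
For fixed $\kappa$ and small $\delta$, this is negative on $\{r\ge0,\ \kappa\log\varrho\le\pi,\ \delta|z|^2\le\pi\}$. The inequality $|v_\eps-\Theta|\le\psi$ holds on the boundary of this set, and hence in the set for small $\eps$. Letting $\eps$, $\delta$, $\kappa$ tend to zero in this order, we get $v_\eps\to\Theta$ locally uniformly.

Now let $\omega=r-Kr^2+|(y-1,z-z_*)|^2$ on the cylinder
\[
\mathcal C=\{0\le r\le 1/(2K),\ |(y-1,z-z_*)|\le1/(2K)\},\quad K\ge1 .
\]
There $|\nabla\omega|\le2$, and $\omega>0$ except at $x_*$. Since $\p_r\Theta(x_*)=-1/2$,
\[
\p_\sigma\Di(\Theta+\sigma\omega)\big|_{\sigma=0}\le-2K(\p_r\Theta)^2+C<0\quad\text{on }\mathcal C
\]
for large $K$. As $\Di\Theta=0$, we have $\pm\Di(\Theta\pm\sigma\omega)<0$ on $\mathcal C$ for each small $\sigma>0$. For small $\eps$, the inequality $|v_\eps-\Theta|\le\sigma\omega$ holds on $\p\mathcal C$, and hence in $\mathcal C$. Difference quotients at $x_*$ give $|k^{-1}\Lambda_{g,q}\phi_\eps(\eps e)-1/2|\le\sigma$. This proves \eqref{eq:boundary-limit}.
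\end{proof}

The next lemma replaces boundary differentiability. We write $\nabla'$ for the gradient on $\p M$.

\begin{lemma}\label{lem:first-variation}
Let $w:M\to\R$ be such that $w|_{\p M}$ is differentiable at $a\in\p M$, and put $p=\nabla'w(a)$. Let $\mu$ be a limit point of $r^{-1}(w(\exp_a(-r\nu))-w(a))$ as $r\downarrow0$.
\begin{enumerate}[\rm(i)]
\item If $|w(x)-w(y)|\le d(x,y)$ for all $x\in M$ and $y\in\p M$, then $|p|^2+\mu^2\le1$.
\item Suppose that $w\ge w(a)+d(a,b)-d(\cdot,b)$ on $M$ for some $b\ne a$. Then $|p|\le1$ and $\mu\ge(1-|p|^2)^{1/2}$. Every unit speed shortest path from $a$ to $b$ has initial velocity $p-(1-|p|^2)^{1/2}\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use boundary normal coordinates that are orthonormal at $a=0$. Then $d(x,y)=|x-y|+o(|x|+|y|)$.

For (i), compare the points $(0,r)$ and $(ry',0)$. This gives $|\mu-p\cdot y'|\le(1+|y'|^2)^{1/2}$ for all $y'\in\R^{n-1}$, so $|(p,\mu)|\le1$.

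For (ii), let $c$ be a shortest path from $a$ to $b$. The triangle inequality gives
\[
w(x)\ge w(a)+s-d(c(s),x).
\]
Let $e=(e',e_n)$ be a limit point of $c(s)/s$ as $s\downarrow0$. Then $|e|=1$ and $e_n\ge0$. Taking $x=(sy',0)$, we get $p\cdot y'\ge1-|e-(y',0)|$, with equality at $y'=0$. Differentiation there gives $e'=p$, which determines $e$. Taking $x=(0,r)$ and $s=Nr$, we get $\mu\ge N-|Ne-(0,1)|$. The right-hand side tends to $e_n$ as $N\to\infty$.
\end{proof}

\begin{proposition}\label{prop:distance}
Let $\phi\in C^\infty(\p M)$ be nonconstant, and let $\Lip\phi$ be its Lipschitz constant with respect to $d$. Then
\begin{equation}\label{eq:Lip}
\lim_{t\to\infty}\,\sup_{\p M}\big(|\nabla'\phi|^2+t^{-2}|\Lambda_{g,q}(t\phi)|^2\big)=(\Lip\phi)^2 .
\end{equation}
Consequently, $\Lambda_1=\Lambda_2$ implies $d_1=d_2$ on $\p M\times\p M$.
\end{proposition}

\begin{proof}
Denote the supremum in \eqref{eq:Lip} by $S_t$. For small $\sigma>0$, put
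\[
k=\sup_{x\ne y\in\p M}\Big(\frac{\phi(y)-\phi(x)}{d(x,y)}+\sigma d(x,y)\Big),\quad h(s)=ks-\sigma s^2 .
\]
Then $0\le k-\Lip\phi\le\sigma R$. For large $t$, Lemma \ref{lem:modulus} applies to $v=t^{-1}u_{t\phi}$ with $\delta=0$. Lemma \ref{lem:first-variation}(i) for $v/k$ gives $S_t\le k^2$.

If $k\le\max|\nabla'\phi|$, then $S_t\ge k^2$. Otherwise a maximizing sequence for $k$ stays away from the diagonal. Then $\phi(b)-\phi(a)=h(\ell)$ for some $a,b\in\p M$ with $\ell=d(a,b)>0$. Lemma \ref{lem:modulus} and concavity give
\[
v\ge\phi(b)-h(d(\cdot,b))\ge\phi(a)+h'(\ell)(\ell-d(\cdot,b)).
\]
Lemma \ref{lem:first-variation}(ii) for $v/h'(\ell)$ yields $S_t\ge h'(\ell)^2\ge(k-2\sigma R)^2$. Letting $t\to\infty$ and then $\sigma\to0$ proves \eqref{eq:Lip}.

If $\Lambda_1=\Lambda_2$, then by Lemma \ref{lem:boundary-metric} and \eqref{eq:Lip}, smooth functions on $\p M$ have the same Lipschitz constants for $d_1$ and $d_2$. By mollification and rescaling, every $1$-Lipschitz function on $M_1$ is a uniform limit of smooth $1$-Lipschitz functions. Applying this to $d_1(a,\cdot)$ gives $d_1(a,b)\le d_2(a,b)$ for $a,b\in\p M$. The reverse inequality follows by symmetry.
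\end{proof}

\section{Dead cores for constant potentials}\label{sec:core}

In this section $q>0$ is constant and $c=(q/8)^{1/2}$. With this choice, the functions $h(s)=c(s-s_0)^2$ solve $h'^2h''=qh$.

\begin{proposition}\label{prop:core}
Let $\tau\in C^\infty(\p M)$ be $1$-Lipschitz with respect to $d$, and suppose that $\min\tau=\tau(x)=r>0$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Lambda_{g,q}(c\tau^2)(x)=2cr$.
\item There is $p\in M$ with $d(p,x)=r$ and $d(p,y)\ge\tau(y)$ for all $y\in\p M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u=u_{c\tau^2}\ge0$. For $y\in\p M$, we claim that
\begin{equation}\label{eq:lower-cone}
u\ge c\big(\tau(y)-d(y,\cdot)\big)^2\quad\text{on }\{d(y,\cdot)\le\tau(y)\}.
\end{equation}
At the points of $\p M$ in this ball, the inequality holds because $\tau$ is $1$-Lipschitz. On $\{d(y,\cdot)=\tau(y)\}$ it holds because $u\ge0$. Lemma \ref{lem:barrier} for $-u$ gives the claim.

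Assume (ii). Lemma \ref{lem:barrier} gives $u\le c\,d(p,\cdot)^2$ in $M$. The point $x$ is a nearest boundary point to $p$, so the shortest path from $x$ to $p$ is the normal geodesic. Along it, this upper bound coincides with \eqref{eq:lower-cone} for $y=x$. Thus $u(\exp_x(-s\nu))=c(r-s)^2$, and (i) follows.

Assume that (ii) fails. By \eqref{eq:lower-cone}, every zero $p$ of $u$ satisfies $d(p,\cdot)\ge\tau$ on $\p M$. Hence $u$ has a positive minimum $\mu$ on $\{d(x,\cdot)\le r\}$. Choose $r'\in(0,r)$ with $c(r-r')^2<\mu$, and solve
\[
h''=qh/h'^2,\quad h(0)=cr^2,\quad h'(0)=-2cr+\delta .
\]
For $\delta=0$ the solution is $c(r-s)^2$. For small $\delta>0$ it therefore exists on $[0,r']$, is decreasing, and satisfies $h(r')<\mu$. Since also $h\le cr^2\le c\tau^2$, we have $u\ge h(d(x,\cdot))$ on the boundary of $M^\circ\cap\{d(x,\cdot)<r'\}$. By Lemma \ref{lem:barrier} the same holds inside. There is equality at $x$, so $\Lambda_{g,q}(c\tau^2)(x)\le2cr-\delta$, and (i) fails.
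\end{proof}

\section{Large-data asymptotics along calibrated chords}\label{sec:asymp}

Let $\gamma$ be a chord of length $\ell$ from $a$ to $b$. Let $\rho$ be a calibration, normalized by $\rho(a)=0$. Choose coordinates $\eta$ on $\p M$ centered at $a$, and a small ball $B\subset\R^{n-1}$ around $0$. By transversality, the gradient line of $\rho$ issuing from $\eta\in\ol B$ is a chord. We parametrize it by $s=\rho$ and denote it by $F(s,\eta)$. Then $F$ embeds
\[
D=\{(s,\eta):\alpha(\eta)\le s\le\beta(\eta),\ \eta\in\ol B\}
\]
onto a neighborhood of $\gamma$, where $\alpha,\beta$ are smooth, $\alpha(0)=0$ and $\beta(0)=\ell$. Moreover,
\[
F^*g=ds^2+G_{ik}(s,\eta)\,d\eta^id\eta^k .
\]
We call $D$ a \emph{tube} of $\rho$. Its \emph{ends} are $\{s=\alpha\}$ and $\{s=\beta\}$, and its \emph{axis} is $\{\eta=0\}$. We shrink $B$ when necessary.

\begin{lemma}\label{lem:common-tube}
Suppose that $\Lambda_1=\Lambda_2$, and let $\rho_1$ calibrate a chord $\gamma_1$ of $M_1$. Let $\rho_2$ be a $1$-Lipschitz extension of $\rho_1|_{\p M}$ to $M_2$. There is a unique shortest path $\gamma_2$ in $M_2$ between the endpoints of $\gamma_1$, and it is a chord calibrated by $\rho_2$. The two tubes have the same domain $D$, and $F_1=F_2$ on its ends.
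\end{lemma}

\begin{proof}
By Section \ref{sec:boundary}, the boundary metrics and boundary distances agree. In particular, $\rho_2$ exists. Fix $\eta\in\ol B$, and let $x,y$ be the endpoints of $F_1(\cdot,\eta)$. Along any shortest path from $x$ to $y$ in $M_j$, the function $\rho_j$ increases at unit speed. In $M_1$, this forces the path to be the gradient line $F_1(\cdot,\eta)$. Hence
\[
d_1(x,z)+d_1(z,y)>d_1(x,y)\quad\text{for }z\in\p M\setminus\{x,y\}.
\]
The same inequality holds for $d_2$. So a shortest path from $x$ to $y$ in $M_2$ meets $\p M$ only at its endpoints and is a geodesic. By Lemma \ref{lem:first-variation}(ii) for $\pm\rho_2$, its velocities at $x$ and $y$ have the same tangential and normal components as those of $F_1(\cdot,\eta)$. It is therefore unique, it is a chord, and it depends smoothly on $\eta$. Parametrizing it by $s=\rho_2$, we obtain a smooth map $F_2:D\to M_2$ that agrees with $F_1$ on the ends.

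The products $\langle\p_sF_2,\p_{\eta^i}F_2\rangle$ are constant in $s$ by the Gauss lemma. They vanish at $s=\alpha$, since the tangential part of $\p_sF_2$ there is $\nabla'\alpha$. Thus $F_2^*g_2=ds^2+G_2$ with $G_2\ge0$. On the two ends the boundary metric equals $d\alpha^2+G_j$ and $d\beta^2+G_j$, so $G_2=G_1>0$ there.

Choose a small $s_0>0$ with $G_2(s,0)>0$ on $[0,s_0]$. Near $\eta=0$, the map $F_2(s_0,\cdot)$ parametrizes a hypersurface $\Sigma$ orthogonal to the geodesics, on which $\rho_2=s_0$. Since $\rho_2$ is $1$-Lipschitz, $\gamma_2|_{[s_0,\ell]}$ minimizes the distance from $\Sigma$. It therefore has no focal point with $s<\ell$. Hence $G_2>0$ on the whole axis. As $F_2$ is injective on the axis, it is an embedding once $B$ is small. Then $\rho_2=s$ is eikonal near $\gamma_2$.
\end{proof}

We shall also need to vary the calibration.

\begin{lemma}\label{lem:perturb}
Let $ds^2+G$ be a smooth metric on $\mathcal B=[s_-,s_+]\times\ol B$, let $S=\{s=\alpha(\eta)\}$ be a smooth cross-section, and let $f\in C_c^\infty(B)$. For small $|\lambda|$ there is an eikonal function $\rho^\lambda$ on $\mathcal B$, depending smoothly on $\lambda$, such that $\rho^0=s$, $\rho^\lambda=s+\lambda f$ on $S$, and $\rho^\lambda=s$ near $[s_-,s_+]\times\p B$.
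\end{lemma}

\begin{proof}
Since $\p_s$ is transversal to $S$, there is a unique unit covector field along $S$ which is close to $ds$ and restricts to $d(\alpha+\lambda f)$. The geodesics with these initial covectors are graphs over $[s_-,s_+]$. For each $s$, the map from the initial to the current value of $\eta$ is $C^1$-close to the identity and equals it outside the support of $f$. It is thus a diffeomorphism of $\ol B$. The geodesics foliate $\mathcal B$, and the method of characteristics gives $\rho^\lambda$.
\end{proof}

We now choose the boundary values. Fix $\xi\in\R^{n-1}\setminus\{0\}$ and put $m(\eta)=\xi\cdot\eta$. Using a cutoff, and smoothing $\rho$ away from the tube, choose $\phi_\eps\in C^\infty(\p M)$ such that
\begin{equation}\label{eq:data}
|\phi_\eps-\rho|\le C\eps\ \text{ on }\p M,\quad \phi_\eps=s+\eps(s-\beta)m\ \text{ on the ends of }D.
\end{equation}
The amplitude will be $t=(\kappa\eps)^{-1/2}$, where $\kappa>0$ is a parameter.

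For a smooth function $w$ on $D$, one has $|\nabla(s+w)|^2=1+2\p_sw+|\nabla w|^2$. Therefore
\begin{equation}\label{eq:expand}
\Di(s+w)=\p_s^2w+Q(w)+\Di w,\quad Q(w)=\tfrac12\p_s|\nabla w|^2+\langle\nabla w,\nabla\p_sw\rangle .
\end{equation}
Define smooth functions $z,w_1,w_2$ on $D$ by
\begin{equation}\label{eq:corrections}
\p_s^2z=sq,\quad w_1=(s-\beta)m+\kappa z,\quad \p_s^2w_2=\kappa qw_1-Q(w_1),
\end{equation}
with $z=w_2=0$ on both ends. These equations are solved separately for each $\eta$.

\begin{proposition}\label{prop:asymp}
On both ends of $D$, for $\eta$ near $0$,
\[
t^{-1}\Lambda_{g,q}(t\phi_\eps)=\p_\nu\rho+\eps\,\p_\nu w_1+\eps^2\p_\nu w_2+O(\eps^3)\quad\text{as }\eps\downarrow0.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:scaled}, $v=t^{-1}u_{t\phi_\eps}$ solves $\Di v=\kappa\eps qv$. Apply Lemma \ref{lem:modulus} with $\sigma$ a large multiple of $\eps$, $k=1+\sigma R$ and $\delta=2C\eps$. This gives $|v(x)-\rho(y)|\le d(x,y)+C'\eps$ for $y\in\p M$. Taking for $y$ each endpoint of the gradient line through $x$, we obtain
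\begin{equation}\label{eq:rough}
|v-s|\le C'\eps\quad\text{in }D.
\end{equation}

Choose a smooth $\chi(\eta)\ge0$ that vanishes near $0$ and exceeds $C'+\max_D|w_1|$ on $\p B$. Put $w_1^\pm=w_1\pm\chi$. Define $w_2^\pm$ as in \eqref{eq:corrections}, with $w_1^\pm$ in place of $w_1$. Set
\[
U^\pm=s+\eps w_1^\pm+\eps^2w_2^\pm\pm K\eps^3(s-\alpha)(\beta-s).
\]
By \eqref{eq:expand},
\[
\Di U^\pm-\kappa\eps qU^\pm=\eps^3(r^\pm\mp2K)+O_K(\eps^4),
\]
where $r^\pm$ are smooth functions independent of $K$ and $\eps$. Fix $K$ large. For small $\eps$, $U^+$ is then a strict supersolution and $U^-$ a strict subsolution.

On the ends, $U^\pm=\phi_\eps\pm\eps\chi$. On $\{\eta\in\p B\}$, \eqref{eq:rough} and the choice of $\chi$ give $U^-\le v\le U^+$ for small $\eps$. Since $q\ge0$, Lemma \ref{lem:barrier} gives these inequalities in all of $D$. For $\eta$ near $0$ we have $w_i^\pm=w_i$, and hence
\[
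|v-s-\eps w_1-\eps^2w_2|\le K\eps^3(s-\alpha)(\beta-s).
\]
The right-hand side vanishes on the ends. Normal difference quotients give the assertion.
\end{proof}

\begin{corollary}\label{cor:integrals}
In the setting of Lemma \ref{lem:common-tube}, the following quantities are the same for $(g_1,q_1)$ and $(g_2,q_2)$: the values of $\p_sz$ on both ends for $\eta$ near $0$, and the integrals along the axis
\begin{equation}\label{eq:integrals}
I_0=\int_0^\ell(\ell-s)\,\xi\cdot G^{-1}\xi\,ds,\quad
I_1=\int_0^\ell G^{-1}\xi\cdot\p_s\big((s-\ell)\p_\eta z\big)\,ds .
\end{equation}
\end{corollary}

\begin{proof}
The same $\phi_\eps$ satisfies \eqref{eq:data} for both manifolds. By Proposition \ref{prop:asymp}, the functions $\rho,w_1,w_2$ have the same values and normal derivatives on the ends near the axis. Hence $\p_sw_i=\langle\nabla\rho,\nabla w_i\rangle$ and $|\nabla w_1|^2$ agree there, and so does $\p_sz$. Integrating the equation for $w_2$ along the axis, we find that
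\[
\int_0^\ell\big(\langle\nabla w_1,\nabla\p_sw_1\rangle-\kappa qw_1\big)\,ds=-\Big[\p_sw_2+\tfrac12|\nabla w_1|^2\Big]_0^\ell
\]
is the same for both manifolds and every $\kappa>0$. Since $m=0$ on the axis, we have there
\[
w_1=\kappa z,\quad\nabla w_1=(s-\ell)\nabla m+\kappa\nabla z,\quad\nabla\p_sw_1=\nabla m+\kappa\nabla\p_sz .
\]
The integral is therefore a polynomial in $\kappa$ with constant term $-I_0$ and linear coefficient $I_1$.
\end{proof}

\section{Recovery of the metric and the potential}\label{sec:recovery}

For constant potentials we use Kurylev's theorem on boundary distance functions \cite{Kur97}; see also \cite[Section 3.8]{KKL01}. Put
\[
\mathcal R(M,g)=\{d(p,\cdot)|_{\p M}:p\in M\}\subset C(\p M).
\]
The theorem states that if two smooth compact connected Riemannian manifolds with a common boundary have the same set $\mathcal R$, then matching the points with equal boundary distance functions defines a Riemannian isometry. This isometry fixes $\p M$.

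\begin{proof}[Proof of Theorem \ref{thm:constant}]
Let $c_j=(q_j/8)^{1/2}$. Condition (ii) of Proposition \ref{prop:core} holds for every small constant $\tau$. Hence $\Lambda_j\delta=2(c_j\delta)^{1/2}$ for small constants $\delta>0$, and $q_1=q_2$. By Proposition \ref{prop:distance}, the $1$-Lipschitz functions on $\p M$ are the same for both manifolds. Thus, for $\tau$ and $x$ as in Proposition \ref{prop:core}, condition (ii) holds in $M_1$ if and only if it holds in $M_2$.

Let $p_1\in M_1^\circ$ and $f_1=d_1(p_1,\cdot)|_{\p M}$, and choose $x$ with $f_1(x)=\min f_1=r$. For $\delta>0$, take a smooth $1$-Lipschitz $\tilde f$ with $|\tilde f-f_1|\le\delta$. Take also a smooth $\psi\ge0$ on $\R$ with $0\le\psi'\le1$ and $s_+-\delta\le\psi(s)\le s_+$, where $s_+=\max(s,0)$. The function $\tau=r+\psi(\tilde f-r-\delta)$ is smooth and $1$-Lipschitz, and
\[
\max(r,f_1-3\delta)\le\tau\le f_1 .
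\]
Condition (ii) holds in $M_1$ with the point $p_1$, so it holds in $M_2$. Letting $\delta\to0$ and using compactness, we find $p_2\in M_2$ whose boundary distance function $f_2$ satisfies $f_2\ge f_1$ and $f_2(x)=r$.

Now $x$ is a minimum point of $f_2$. Exchanging the manifolds, we find $p_1'\in M_1$ with $d_1(p_1',\cdot)\ge f_2$ on $\p M$ and $d_1(p_1',x)=r$. Both $p_1$ and $p_1'$ have $x$ as a nearest boundary point, at distance $r$. Hence both equal $\exp_x(-r\nu)$, and $f_1=f_2$. Together with Proposition \ref{prop:distance} and symmetry, this gives $\mathcal R(M_1,g_1)=\mathcal R(M_2,g_2)$. Kurylev's theorem completes the proof.
\end{proof}

For Theorem \ref{thm:local} we compute how a tube changes with the calibration. Below, $G$ is evaluated on the axis and a prime denotes $d/ds$. Put
\[
T(s)=\int_0^sG^{-1}(s')\,ds',\quad\theta(s)=\xi\cdot T(s)\xi .
\]

\begin{lemma}\label{lem:riccati}
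Let $|\lambda|$ be small, and let $\rho$ and $\rho^\lambda$ calibrate the same chord, with $\rho^\lambda=\rho+\lambda m^2/2$ on $\p M$ near $a$. Let $(s^\lambda,\eta^\lambda)$ and $G_\lambda$ be the coordinates and the transverse metric of the tube of $\rho^\lambda$. Then
\begin{equation}\label{eq:difference}
\rho^\lambda-\rho=\frac{\lambda(\xi\cdot\eta)^2}{2(1+\lambda\theta)}+O(|\eta|^3),
\end{equation}
and on the axis
\begin{equation}\label{eq:G-lambda}
Y:=\frac{\p\eta}{\p\eta^\lambda}=I+\lambda T\xi\xi^\top,\quad G_\lambda^{-1}\xi=\Big(\frac{T\xi}{1+\lambda\theta}\Big)' .
\end{equation}
\end{lemma}

\begin{proof}
The function $w=\rho^\lambda-\rho$ and its differential vanish on the axis, so $w=\frac12\eta\cdot P(s)\eta+O(|\eta|^3)$. The equation $2\p_sw+|\nabla w|^2=0$ gives
\[
P'+PG^{-1}P=0,\quad P(0)=\lambda\xi\xi^\top .
\]
The solution is $P=\lambda\xi\xi^\top/(1+\lambda\theta)$, which proves \eqref{eq:difference}. The gradient lines of $\rho^\lambda$ satisfy $d\eta/ds=G(s,\eta)^{-1}\p_\eta w/(1+\p_sw)$. Linearizing at the axis gives $Y'=G^{-1}PY$ and $Y(0)=I$. The stated $Y$ solves this problem, because $Y^\top\xi=(1+\lambda\theta)\xi$.

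Since $ds^\lambda=ds$ on the axis, $G_\lambda=Y^\top GY$. Using $Y^{-1}=I-\lambda T\xi\xi^\top/(1+\lambda\theta)$, we get
\[
G_\lambda^{-1}\xi=\frac{Y^{-1}T'\xi}{1+\lambda\theta}=\frac{T'\xi}{1+\lambda\theta}-\frac{\lambda\theta'\,T\xi}{(1+\lambda\theta)^2},
\]
which is \eqref{eq:G-lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\rho_1$ calibrate $\gamma$, and take $\rho_2,\gamma_2,D,F_j$ from Lemma \ref{lem:common-tube}. Extend $G_1$ smoothly to a box containing $D$, and apply Lemma \ref{lem:perturb} with $f=m^2/2$ near $0$. Extend the resulting function by $\rho_1$ outside the tube. It is locally $1$-Lipschitz, hence $1$-Lipschitz, and it is a calibration $\rho_1^\lambda$ of $\gamma$. Lemma \ref{lem:common-tube} gives a calibration $\rho_2^\lambda$ of $\gamma_2$ with the same boundary values. Thus Corollary \ref{cor:integrals} applies to $\rho_j^\lambda$, and Lemma \ref{lem:riccati} applies in each manifold.

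We first recover the metric. By \eqref{eq:G-lambda} and integration by parts, the equality of the integrals $I_0$ reads
\[
\int_0^\ell\frac{\theta_1}{1+\lambda\theta_1}\,ds=\int_0^\ell\frac{\theta_2}{1+\lambda\theta_2}\,ds
\]
for all small $\lambda$. Hence $\int\theta_1^k\,ds=\int\theta_2^k\,ds$ for every integer $k\ge0$. By the Weierstrass theorem, the images of Lebesgue measure on $[0,\ell]$ under $\theta_1$ and $\theta_2$ coincide. Each $\theta_j$ is continuous and strictly increasing, so it is the inverse of the distribution function of this measure. Thus $\theta_1=\theta_2$. Differentiating and varying $\xi$, we get $G_1=G_2$ on the axis. Every line of the tube can serve as the axis, so $G_1=G_2$ in $D$. Therefore $\Phi_\gamma=F_2\circ F_1^{-1}$ is an isometry that fixes the ends.

We next recover the potential. Identify the tubes by $\Phi_\gamma$, write $\rho=\rho_1$, and put $\tilde q=q_1-q_2$. Near the axis the tubes of $\rho_1^\lambda$ and $\rho_2^\lambda$ are then identified too, since they consist of geodesics with the same initial data. Let $\tilde z$ be the difference of the two functions $z$ for these tubes. By Corollary \ref{cor:integrals}, $\tilde z$ and $\p_{s^\lambda}\tilde z$ vanish on both ends. In particular,
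\begin{equation}\label{eq:q-moment}
\int_0^\ell s\,\tilde q(s,0)\,ds=0 .
\end{equation}
Let $Z(s)=\p_{\eta^\lambda}\tilde z$ on the axis. Then $Z(0)=Z(\ell)=0$. Also $Z'(0)=0$, as one sees by differentiating $\p_{s^\lambda}\tilde z=0$ along the first end and using $\p_{s^\lambda}^2\tilde z=s^\lambda\tilde q=0$ at $a$. With $J(s)=s\,\p_\eta\tilde q(s,0)$, we have $Z''=Y^\top J$. Hence
\[
Z=Z_0+\lambda\zeta\xi,\quad Z_0''=J,\quad\zeta''=T\xi\cdot J,
\]
where $Z_0$ and $\zeta$ have zero Cauchy data at $s=0$ and do not depend on $\lambda$.

Write $Lf=((s-\ell)f)''=(s-\ell)f''+2f'$. The function $((s-\ell)Z)'$ vanishes at $0$ and $\ell$ for every small $\lambda$, so $\int_0^\ell L\zeta\,ds=0$. We integrate by parts in the equality of the integrals $I_1$, using \eqref{eq:G-lambda}, and obtain
\begin{align*}
0=\int_0^\ell\frac{T\xi\cdot LZ_0+\lambda\theta L\zeta}{1+\lambda\theta}\,ds
&=\int_0^\ell\frac{T\xi\cdot LZ_0-L\zeta}{1+\lambda\theta}\,ds\\
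&=2\int_0^\ell\frac{T\xi\cdot Z_0'-\zeta'}{1+\lambda\theta}\,ds .
\end{align*}
Polynomials in $\theta$ are dense in $C([0,\ell])$, so expansion in $\lambda$ gives $T\xi\cdot Z_0'=\zeta'$. Differentiating, we get $G^{-1}\xi\cdot Z_0'=0$. Since $Z_0$ does not depend on $\xi$, it follows that $Z_0'=0$ and $J=0$. Thus $d\tilde q$ is parallel to $d\rho$ along $\gamma$.

Fix a small $\lambda\ne0$. The same argument applies to all nearby gradient lines of $\rho$ and of $\rho_1^\lambda$, and $\Phi_\gamma$ identifies their tubes as before. Hence $d\tilde q$ is parallel to both $d\rho$ and $d\rho_1^\lambda$ near $\gamma$. By \eqref{eq:difference}, these two covectors are independent at $(s,\delta\xi)$ for $0<s<\ell$ and small $\delta\ne0$. So $d\tilde q=0$ at these points, and on $\gamma$ by continuity. Then $\tilde q$ is constant on $\gamma$, and the constant is zero by \eqref{eq:q-moment}. This holds for every line of the tube.
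\end{proof}

It remains to patch the maps $\Phi_\gamma$ across the gradient lines that touch the boundary tangentially.

\begin{proof}[Proof of Theorem \ref{thm:eikonal}]
Embed $M_1$ in a closed connected $n$-manifold $\widetilde M_1$, and extend $g_1$ and $\rho$ smoothly. Multiply the extended metric by a positive function that equals $|\nabla\rho|^2$ near $M_1$. This leaves it unchanged on $M_1$ and makes $\rho$ eikonal near $M_1$. Since $\rho$ is bounded, every gradient line leaves $M_1$ in both directions. Hence each point of $M_1$ lies in the interior of a flow box $\mathcal B=[s_-,s_+]\times\ol B$, with $s=\rho$, whose faces $\{s=s_\pm\}$ are disjoint from $M_1$. By Sard's theorem for the projection $\p M\cap\mathcal B\to\ol B$, the lines of $\mathcal B$ that are transversal to $\p M$ form an open dense set. Each of them meets $M_1$ in finitely many calibrated chords.

We claim that the endpoints of calibrated chords are dense in $\p M$. Let $x\in\p M$. If $\p_\nu\rho(x)\ne0$, the projection is a local diffeomorphism at $x$, and the claim near $x$ follows. If $\p_\nu\rho(x)=0$, then $\nu(x)$ is tangent to the cross-section $S=\{s=\rho(x)\}$. Apply Lemma \ref{lem:perturb} with $\p_\nu f(x)\ne0$, and extend $\rho^\lambda$ by $\rho$ to $M_1\setminus\mathcal B$. For small $\lambda\neq0$ this is an eikonal function near $M_1$ with $\p_\nu\rho^\lambda(x)\ne0$, and the first case applies to it.

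By Theorem \ref{thm:local}, $g_1$ and $g_2$ coincide in boundary normal coordinates near each of these endpoints. By density, their Taylor series in such coordinates agree on all of $\p M$. We can therefore attach $E=\widetilde M_1\setminus M_1^\circ$ to $M_2$ and obtain a smooth closed Riemannian manifold $\widetilde M_2$.

For a flow box $\mathcal B$, let $s\mapsto\Phi_{\mathcal B}(s,\eta)$ be the geodesic of $\widetilde M_2$ that starts at time $s_-$ from $(s_-,\eta)\in E$ with velocity $\p_s$. The map $\Phi_{\mathcal B}$ is smooth. By Lemma \ref{lem:common-tube} and its proof, corresponding chords have the same endpoints, lengths and end velocities. Following a transversal line chord by chord, we see that $\Phi_{\mathcal B}$ is the identity on its parts in $E$ and equals $\Phi_\gamma$ near each of its chords $\gamma$. These values do not depend on $\mathcal B$.

By density and continuity, the maps $\Phi_{\mathcal B}$ and the identity of $E$ patch to a smooth local isometry $\Phi:\widetilde M_1\to\widetilde M_2$. It satisfies $\Phi(M_1)\subset M_2$ and $q_2\circ\Phi=q_1$ on $M_1$. A local isometry between closed connected manifolds is a covering. An interior point of $E$ has exactly one preimage, so $\Phi$ is a diffeomorphism. Its restriction to $M_1$ is the required map.
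\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
A simple manifold lies in the interior of a larger simple manifold \cite[Section 3.8]{PSU23}, and the distance from a point outside the smaller one is eikonal on it. On a Euclidean domain, take $\rho=x_1$. An isometry of the domain that fixes its boundary is the identity, so Theorem \ref{thm:eikonal} gives $q_1=q_2$.
\end{proof}

\end{document}
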